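\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{\textbf{Does large distance force optimal locally repairable codes to be short?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
A locally repairable code (LRC) is \emph{optimal} if its distance $d$ meets the Singleton-type bound of Gopalan, Huang, Simitci and Yekhanin. Guruswami, Xing and Yuan found optimal LRCs that are polynomially longer than the alphabet size $q$. This advantage fades as the distance grows: the known constructions have length at most $q^{1+O(1/d)}$. Xing and Yuan conjectured that the decay is unavoidable for linear codes with all-symbol locality.

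\smallskip
We show that it is avoidable in the full class to which the bound applies, where only the information symbols must be local and the code need not be linear over its alphabet. For every locality $r$ and every distance $d$ we construct optimal LRCs of length at least $q^{1+1/(11r^4)}$, so the exponent does not depend on $d$. The codes are linear over a subfield. Explicit variants reach length $\Omega(q^2)$ for $r=1$, which is the best possible order, and $\Omega(q^{5/4})$ for $r=2$. They reach $\Omega_r(q^{1+1/r})$ for every $r$ if the size of the code need not be a power of $q$. The conjecture for linear codes with all-symbol locality remains open.
\end{abstract}

\section{Introduction}

The failure that a large storage system meets most often is the loss of a single node. A locally repairable code (LRC) is designed for this event. A lost symbol is rebuilt from at most $r$ other symbols, while the minimum distance $d$ guards against rarer and larger failures. The requirement comes in two strengths. With \emph{information locality} it is imposed on the symbols that carry the message, as in Pyramid codes~\cite{HCL} and in the code of Windows Azure Storage~\cite{HSX}. With \emph{all-symbol locality} it is imposed on every symbol.

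Gopalan, Huang, Simitci and Yekhanin~\cite{GHSY} proved that a linear code of length $n$ and dimension $k$ with information locality $r$ satisfies
\begin{equation}\label{eq:singleton}
d\le n-k-\left\lceil \frac kr\right\rceil+2 .
\end{equation}
The bound does not depend on linearity~\cite{PD,FY}. For an arbitrary code $C$ over an alphabet of size $q$ it holds with $k=\lceil\log_q|C|\rceil$. We call a code \emph{optimal} if equality holds in \eqref{eq:singleton}, and \emph{integral} if $|C|=q^k$. The question studied here is how long an optimal code over a given alphabet can be.

Length about $q$ is achieved by Pyramid codes for information locality, and by the codes of Tamo and Barg~\cite{TB} for all-symbol locality. Guruswami, Xing and Yuan~\cite{GXY} showed that one can go well beyond this. For $d\le r+1$ they obtained optimal linear codes with all-symbol locality of length $\Omega_{d,r}(q^{1+1/\lfloor (d-3)/2\rfloor})$. They also proved an upper bound of roughly $dq^3$ for $d\ge5$.

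Later constructions attach an element of $\F_q$ to every symbol, so that the repair groups become the edges of a hypergraph on $q$ vertices. Jin~\cite{Jin} did this for $d=5,6$. Xing and Yuan~\cite{XY} showed that the resulting code is optimal exactly when the hypergraph has no Berge cycle of length at most $(d-1)/2$. This gave length $q^{2-o(1)}$ for $d=7,8$, and a logarithmic gain over \cite{GXY} for large $d$~\cite{XY,ST}. The approach was carried over to stronger local codes and to information locality in~\cite{CMST,CS,KWG}.

Dense hypergraphs contain short cycles, so this method cannot exceed length $q^{1+O(1/d)}$. To our knowledge no construction does, under either notion of locality. Xing and Yuan~\cite{XY}, who consider linear codes with all-symbol locality, conjectured that $q^{1+O(1/d)}$ is an upper bound for all optimal LRCs. If so, optimal LRCs of large distance are hardly longer than Reed--Solomon codes.

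\medskip\noindent\textbf{Our Results.}
We show that the bound \eqref{eq:singleton} does not itself force this decay. For each fixed locality, it can be met at a polynomially super-linear length whose exponent is the same for all distances.

\begin{theorem}[Long optimal LRCs of every distance]\label{thm:intro-main}
Let $r\ge1$ and $d\ge3$. For infinitely many prime powers $q$ there is an integral optimal LRC over an alphabet of size $q$, with information locality $r$, distance $d$ and length
\[
n\ge q^{1+1/(11r^4)} .
\]
\end{theorem}

These codes have the same layout as Pyramid codes. There are $k/r$ disjoint groups, each with $r$ message symbols and their sum, followed by $d-2$ global parities. A symbol is a vector of $O(r^2)$ elements of a subfield $\F_s$, and the encoding is $\F_s$-linear. The distance may even grow as a small power of $q$ (Theorem~\ref{thm:main}). The same framework gives much larger exponents, by explicit constructions, in three cases.

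\begin{theorem}[Explicit long LRCs]\label{thm:intro-explicit}
Let $d\ge3$. In each case below there are optimal LRCs with information locality $r$ and distance $d$ for infinitely many $q$.
\begin{enumerate}
\item[{\rm(i)}] For $r=1$, the codes are $\F_q$-linear and have length $(\frac12-o(1))\,q^2$.
\item[{\rm(ii)}] For $r=2$, the codes are integral and have length $(\frac15-o(1))\,q^{5/4}$.
\item[{\rm(iii)}] For every $r$, the codes have at least $q^{k-1+1/r}$ codewords and length $(\frac1{r+1}-o(1))\,q^{1+1/r}$.
\end{enumerate}
\end{theorem}

We complement these constructions with an upper bound, which shows that part (i) has the right order of magnitude for every $d\ge5$. For linear codes, bounds of this kind were obtained by Cai and Schwartz~\cite{CS}. The version below assumes no linearity, so it applies to the integral codes constructed here.

\begin{theorem}[Upper bound on code length]\label{thm:intro-upper}
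An integral optimal LRC with information locality $r$, distance $d\ge5$ and $r\mid k$ has $k\le q^2+q+1$. Hence $n\le 2(q^2+q+1)+d-2$.
\end{theorem}

We do not close the gap left in~\cite{GXY} for linear codes with all-symbol locality, and we do not refute the conjecture of~\cite{XY} as it is stated. Our global parities are not locally repairable, and for $r\ge2$ our codes are not linear over $\F_q$. What the results show is that a proof of the conjecture must use all-symbol locality. Even the order of the best exponent for information locality is left open, between $1+\Omega(r^{-4})$ and $2$.

The idea of the construction is as follows. Let $q=s^m$. Instead of a field element, we attach to each symbol its own irreducible polynomial of degree $m+1$ over $\F_s$. Locators of higher degree are familiar from polynomial remainder codes~\cite{Stone} and generalized Goppa codes~\cite{BS}. There are about $q^{1+1/m}$ such polynomials, so none has to be shared and no hypergraph appears. The price is one unit of degree for each nonzero symbol.

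We pay this price with the orbit structure of Tamo and Barg~\cite{TB}. It makes a certain rational function sum to zero on every orbit, so that a vanishing global parity yields more roots than it has coordinates. In~\cite{TB} this surplus is needed to reach \eqref{eq:singleton}. With information locality it is free to spend, and it rules out every offending codeword with at least $m$ nonzero local symbols. The remaining ones involve a number of groups that is bounded in terms of $r$ alone. They are removed by random deletion, at a cost in the exponent that does not depend on $d$.

\medskip\noindent\textbf{Organization of the paper.}
Section 2 contains the definitions and a proof of \eqref{eq:singleton} in the form we use. Section 3 proves the upper bound. Section 4 describes the codes, treats the explicit cases as a warm-up, and then proves Theorem~\ref{thm:intro-main}.

\section{Preliminaries}

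Throughout, $\Sigma$ is an alphabet of size $q$, and $C\subseteq\Sigma^n$ is a code with $|C|\ge2$ and minimum distance $d$. We put $k=\lceil\log_q|C|\rceil$, so that $q^{k-1}<|C|\le q^k$. For $U\subseteq[n]=\{1,\dots,n\}$, the projection of $C$ to $U$ is denoted by $C_U$.

\begin{defn}{\rm
A set $R\ni i$ is a \emph{recovery set} for the coordinate $i$ if any two codewords that agree on $R\setminus\{i\}$ also agree at $i$. The coordinate is \emph{$r$-local} if it has a recovery set of size at most $r+1$. The code has \emph{information locality} $r$ if the $r$-local coordinates together determine the codeword. It has \emph{all-symbol locality} $r$ if every coordinate is $r$-local.
}\end{defn}

In particular, a systematic code whose message symbols are $r$-local has information locality $r$. The next two lemmas are the standard argument of~\cite{GHSY,PD,FY}. We give the proofs because Section 3 examines the case of equality.

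\begin{lemma}\label{lem:chain}
Let $C$ have information locality $r$, and let $\ell=\lceil k/r\rceil$. There are coordinates $i_1,\dots,i_\ell$ with recovery sets $R_1,\dots,R_\ell$ of size at most $r+1$ such that, for $0\le j\le\ell$, the set $U_j=R_1\cup\dots\cup R_j$ satisfies
\[
|C_{U_j}|\le q^{|U_j|-j}\qquad\text{and}\qquad |U_j|-j\le jr .
\]
\end{lemma}

\begin{proof}
Start with $U_0=\emptyset$, and suppose $U_{j-1}$ has been chosen for some $j\le\ell$. Then
\[
|C_{U_{j-1}}|\le q^{(\ell-1)r}\le q^{k-1}<|C| ,
\]
so two distinct codewords agree on $U_{j-1}$. They differ at some $r$-local coordinate $i_j$, which therefore lies outside $U_{j-1}$. Let $R_j$ be a recovery set for $i_j$ of size at most $r+1$. Passing to $U_j$ adds at most $r+1$ coordinates, and one of them is determined by the rest of $U_j$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $|C_U|\le q^{|U|-j}$ and $|U|-j\le k-1$. Then $d\le n-k-j+1$.
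\end{lemma}

\begin{proof}
Add coordinates to $U$ one at a time until it has size $k-1+j$. Each step multiplies the size of the projection by at most $q$. The projection thus never has more than $q^{k-1}<|C|$ elements, and in particular we never run out of coordinates. At the end, two distinct codewords agree in $k-1+j$ positions.
\end{proof}

Applying Lemma~\ref{lem:extend} to $U_{\ell-1}$ with $j=\ell-1$ gives \eqref{eq:singleton}.

\section{An Upper Bound on Code Lengths}

In this section $C$ is an integral optimal LRC with information locality $r$, and $k=r\ell$. Thus $n=(r+1)\ell+d-2$.

\subsection{The recovery sets are disjoint}

The following is the structure theorem of~\cite{GHSY}, which was extended to non-linear codes in~\cite{FY}.

\begin{lemma}\label{lem:disjoint}
The sets $R_1,\dots,R_\ell$ of Lemma~\ref{lem:chain} are pairwise disjoint and have size $r+1$. Moreover, $C$ projects bijectively onto $\Sigma^J$, where $J=U_\ell\setminus\{i_1,\dots,i_\ell\}$.
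\end{lemma}

\begin{proof}
If $|U_\ell|-\ell\le k-1$, then Lemma~\ref{lem:extend} gives $d\le n-k-\ell+1$, contrary to optimality. Hence $|U_\ell|\ge(r+1)\ell$, which proves the first statement. Only $d-2$ coordinates lie outside $U_\ell$, so a codeword is determined by its restriction to $U_\ell$. It is then determined by its restriction to $J$. Since $|J|=k$ and $|C|=q^k$, the projection is a bijection.
\end{proof}

\subsection{Counting nearby codewords}

\begin{proof}[Proof of Theorem~\ref{thm:intro-upper}]
Fix a codeword, and consider all codewords that differ from it in at most one coordinate of $J$. By Lemma~\ref{lem:disjoint} there are $k(q-1)+1$ of them. Changing one coordinate of $J$ affects at most one of $i_1,\dots,i_\ell$, because the recovery sets are disjoint. So any two of these codewords differ in at most four positions of $U_\ell$.

Fix three of the $d-2\ge3$ coordinates outside $U_\ell$. Two of our codewords that agreed on all three would be at distance at most $4+(d-5)<d$. Therefore $k(q-1)+1\le q^3$, that is, $k\le q^2+q+1$. Finally, $n=k+k/r+d-2\le 2k+d-2$.
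\end{proof}

\section{Construction of Long LRCs of Every Distance}

\subsection{Local words and their rational functions}

Fix integers $m\ge1$ and $e\ge r+1$, and a prime power $s\equiv1\pmod e$. Let $F=\F_s$, let $\zeta\in F$ have order $e$, and put $G=\langle\zeta\rangle$. A coset of $G$ in $F^*$ is called an \emph{orbit}. Our alphabet is $\Sigma=F^m$, so $q=s^m$. We identify $\Sigma$ with the polynomials in $F[x]$ of degree less than $m$.

Call a set $\cP$ of monic irreducible polynomials of degree $m+1$ over $F$ \emph{separated} if the polynomials $\pi(\zeta^jx)$, for $\pi\in\cP$ and $0\le j<e$, are pairwise coprime. Every subset of a separated set is separated.

\begin{lemma}\label{lem:many}
There is a separated set $\cP$ with
$\displaystyle |\cP|\ge\frac{s^{m+1}-2e\,s^{(m+1)/2}}{e(m+1)}$.
\end{lemma}

\begin{proof}
At most $2s^{(m+1)/2}$ elements of $\F_{s^{m+1}}$ have degree less than $m+1$ over $F$. So for all but at most $2e\,s^{(m+1)/2}$ elements $\alpha$, the power $\alpha^e$ has degree $m+1$. For such an $\alpha$, the $e(m+1)$ elements $\zeta^j\alpha^{s^i}$ with $0\le j<e$ and $0\le i\le m$ are distinct, as one sees by taking $e$-th powers. These classes partition the set of such $\alpha$. Choose one element from each class and take its minimal polynomial.
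\end{proof}

Let $\cP$ be separated and put $\ell=|\cP|$. A \emph{local word} is an array $\bc=(c_{\pi,j})$ of elements of $\Sigma$, indexed by $\pi\in\cP$ and $0\le j\le r$, such that
\[
c_{\pi,0}+c_{\pi,1}+\dots+c_{\pi,r}=0\qquad\text{for every }\pi\in\cP .
\]
The $r+1$ entries with a given $\pi$ form a \emph{group}. The \emph{weight} of $\bc$ is its number of nonzero entries. A nonzero group has at least two nonzero entries. To a local word we associate the rational function
\[
f_{\bc}(x)=\sum_{\pi\in\cP}\ \sum_{j=0}^r\frac{c_{\pi,j}(\zeta^jx)}{\pi(\zeta^jx)} .
\]
It depends $F$-linearly on $\bc$ and has no poles in $F$.

\begin{lemma}\label{lem:function}
Let $\bc$ be a local word of weight $w>0$, and let $D$ be the product of the $w$ polynomials $\pi(\zeta^jx)$ for which $c_{\pi,j}\ne0$.
\begin{enumerate}
\item[{\rm(i)}] We have $\sum_{\gamma\in G}f_{\bc}(\gamma x)=0$. In particular, if $f_{\bc}$ vanishes at $e-1$ points of an orbit, then it vanishes on the whole orbit.
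\item[{\rm(ii)}] We have $f_{\bc}=xN_{\bc}/D$ for a nonzero polynomial $N_{\bc}$ of degree at most $w(m+1)-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), substituting $\gamma\zeta^{-j}$ for $\gamma$ in each term gives
\[
\sum_{\gamma\in G}f_{\bc}(\gamma x)=\sum_{\pi\in\cP}\sum_{\gamma\in G}\frac{\sum_jc_{\pi,j}(\gamma x)}{\pi(\gamma x)}=0 .
\]
For (ii), the nonzero terms of $f_{\bc}$ are proper fractions with pairwise coprime denominators, so $f_{\bc}\ne0$. In each term the degree of the denominator exceeds that of the numerator by at least two. Hence $Df_{\bc}$ is a polynomial of degree at most $w(m+1)-2$. It is divisible by $x$, because $f_{\bc}(0)=\sum_\pi\sum_jc_{\pi,j}(0)/\pi(0)=0$.
\end{proof}

Put $h=d-2$. All our codes are obtained by appending $h$ global parities to a local word.

\begin{lemma}\label{lem:criterion}
Let $W$ be an $F$-linear space of local words with $|W|>q^{r\ell-1}$, where $\ell\ge1$. Let $g_1,\dots,g_h\colon W\to\Sigma$ be $F$-linear. Suppose that
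\begin{equation}\label{eq:criterion}
\#\{i: g_i(\bc)=0\}\le w-2\qquad\text{for every $\bc\in W$ of weight $w>0$.}
\end{equation}
Then $C=\{(\bc,g_1(\bc),\dots,g_h(\bc)):\bc\in W\}$ is an optimal LRC with information locality $r$, distance $d$ and length $(r+1)\ell+d-2$. If $W$ consists of all local words, then $C$ is systematic and integral.
\end{lemma}

\begin{proof}
The entries of $\bc$ are $r$-local and determine the codeword. There are $q^{r\ell}$ local words, so $k=r\ell$, and the right side of \eqref{eq:singleton} equals $h+2=d$. By \eqref{eq:criterion}, a nonzero codeword has weight at least $w+h-(w-2)=d$. Since $C$ is closed under subtraction, its distance is at least $d$, and equality holds in \eqref{eq:singleton}. For the last statement, take the $c_{\pi,j}$ with $j\ge1$ as message symbols.
\end{proof}

\subsection{Explicit codes}

We begin with the simplest choice, in which a global parity lists the values of $f_{\bc}$ on one orbit. This proves parts (i) and (iii) of Theorem~\ref{thm:intro-explicit}.

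\begin{theorem}\label{thm:explicit}
Let $s\equiv1\pmod{r+1}$ be a prime power, let $q=s^r$, and let $3\le d\le 1+\frac{s-1}{r+1}$. There is an $\F_s$-linear optimal LRC with information locality $r$, distance $d$, at least $q^{k-1+1/r}$ codewords, and length
\[
n\ge\frac{q^{1+1/r}}{r+1}-2q^{(1+1/r)/2} .
\]
\end{theorem}

\begin{proof}
Take $m=r$ and $e=r+1$, and let $\cP$ be given by Lemma~\ref{lem:many}. It is nonempty, since $s>2(r+1)$. Choose $u_0,u_1,\dots,u_h\in F^*$ in distinct orbits, and define
\[
g_i(\bc)=\bigl(f_{\bc}(\zeta u_i),\dots,f_{\bc}(\zeta^ru_i)\bigr)\in F^r\qquad(1\le i\le h).
\]
Let $W$ be the space of local words with $f_{\bc}(\zeta^ju_0)=0$ for $1\le j\le r-1$. Then $|W|\ge q^{r\ell}/s^{r-1}=q^{r\ell-1+1/r}$.

Let $\bc\in W$ have weight $w>0$, and suppose that $z$ of the $g_i(\bc)$ vanish. By Lemma~\ref{lem:function}(i), each of them gives $r+1$ roots of $N_{\bc}$. The definition of $W$ gives $r-1$ further roots. By Lemma~\ref{lem:function}(ii),
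\[
z(r+1)+r-1\le w(r+1)-3 .
\]
Thus $z<w-1$, which is \eqref{eq:criterion}. The theorem follows from Lemmas~\ref{lem:criterion} and~\ref{lem:many}.
\end{proof}

\begin{rmk}{\rm
For $r=1$ we have $s=q$, and $W$ consists of all local words. So for odd $q$ we get linear optimal codes of length $(\frac12-o(1))q^2$ for every $3\le d\le(q+1)/2$. For $r\ge2$, dropping the $r-1$ conditions that define $W$ gives an integral code of the same length whose distance is at least $d-1$.
}\end{rmk}

To get an integral optimal code we enlarge $m$. A vanishing global parity then yields strictly more roots than a nonzero symbol costs. For $r=2$ this disposes of all local words that meet two groups, and proves part (ii) of Theorem~\ref{thm:intro-explicit}.

\begin{theorem}\label{thm:two}
Let $s\equiv1\pmod3$ be a prime power, let $q=s^4$, and let $d\ge3$. If $s$ is at least a sufficiently large absolute constant times $d^2$, there is an integral $\F_s$-linear optimal LRC with information locality $2$, distance $d$ and length $n\ge\frac15q^{5/4}-O(d^2q)$.
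\end{theorem}

\begin{proof}
Take $m=4$ and $e=3$, and let $\cP$ be given by Lemma~\ref{lem:many}. Choose $2h$ distinct orbits and assign two of them to each $i\in[h]$. Let $g_i(\bc)\in F^4$ list the values of $f_{\bc}$ at two points of each of these two orbits. If $g_i(\bc)=0$, then $N_{\bc}$ has six roots, which form two whole orbits.

Suppose that $\bc$ has weight $w>0$ and that at least $w-1$ of the $g_i(\bc)$ vanish. Then $6(w-1)\le5w-3$, so $w\le3$. Hence $\bc$ is supported on a single group, say that of
\[
\pi=x^5+\pi_4x^4+\dots+\pi_1x+\pi_0=\prod_{a=1}^5(x-\alpha_a).
\]
We show that only $O(d^2s^4)$ polynomials $\pi$ can occur in this way. The polynomial
\[
\Pi(x)=\pi(x)\pi(\zeta x)\pi(\zeta^2x)=\prod_{a=1}^5(x^3-\alpha_a^3)
\]
is invariant under $G$.

{\it Case 1: $w=2$.} Let $j$ be the index with $c_{\pi,j}=0$. We have $N_{\bc}=Y(x^3)\nu(x)$, where $Y$ is quadratic and $\nu$ is nonzero of degree at most one. Thus
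\[
\frac{\Pi(x)f_{\bc}(x)}{Y(x^3)}=x\,\nu(x)\,\pi(\zeta^jx).
\]
By Lemma~\ref{lem:function}(i), the $G$-translates of this polynomial sum to zero, so its coefficients of $x^3$ and $x^6$ vanish. Replace $x$ by $\zeta^{-j}x$. We obtain $(\nu_0,\nu_1)\ne(0,0)$ such that $(\nu_0+\nu_1x)\pi(x)$ has no terms $x^2$ and $x^5$. This means $\nu_0\pi_2+\nu_1\pi_1=0$ and $\nu_0+\nu_1\pi_4=0$, which forces $\pi_1=\pi_2\pi_4$. At most $s^4$ polynomials $\pi$ satisfy this equation.

{\it Case 2: $w=3$.} Now $N_{\bc}$ has degree at most $12$ and vanishes on four orbits. So $f_{\bc}$ is a nonzero multiple of $xY(x^3)/\Pi(x)$. Here $Y$ is one of $\binom h2$ monic quartics, determined by the two vanishing parities, and $Y(0)\ne0$. The poles of $f_{\bc}$ at $\alpha_1,\dots,\alpha_5$ come from the term $c_{\pi,0}/\pi$. Its residues sum to zero, because $\deg c_{\pi,0}\le3$. Therefore $(\alpha_1,\dots,\alpha_5)$ is a zero of
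\[
\Theta(X_1,\dots,X_5)=\sum_{a=1}^5\frac{Y(X_a^3)}{X_a\prod_{b\ne a}(X_a^3-X_b^3)} .
\]
This symmetric rational function is nonzero, since exactly one of its terms has a pole along $X_1=0$. Multiplying by $\prod_aX_a\prod_{a\ne b}(X_a^3-X_b^3)$ turns it into a nonzero symmetric polynomial of bounded degree. Hence $(\pi_0,\dots,\pi_4)$ is a zero of a nonzero polynomial of bounded degree that depends only on $Y$. This leaves $O(s^4)$ possibilities for each $Y$.

Remove all these $\pi$ from $\cP$. At least $s^5/15-O(d^2s^4)$ polynomials remain, and \eqref{eq:criterion} holds for all local words on them. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Integral codes for every locality}

For larger $r$, the count of roots no longer excludes light local words that meet several groups. We shall show that these offend no more often than they would under random global parities. The estimate has to be accurate to within less than a factor of $s$, and most of each global parity is chosen at random for this purpose.

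\begin{theorem}\label{thm:main}
Let $r\ge1$, let $e$ be a prime with $r+1\le e\le2r$, and put $m=2(e-1)(r+1)$. Let $s\equiv1\pmod e$ be a prime power that is large enough in terms of $r$, and put $q=s^m$. For every $d$ with $3\le d\le s^{2/m^2}$ there is a systematic, integral, $\F_s$-linear optimal LRC with information locality $r$, distance $d$ and length $n=\Omega_r(q^{1+2/m^2})$.
\end{theorem}

The prime $e$ exists by Bertrand's postulate. We have $m\le2(2r-1)(r+1)\le\frac92r^2$, and so $2/m^2>1/(11r^4)$. Thus Theorem~\ref{thm:main} implies Theorem~\ref{thm:intro-main}. For $r\ge2$ the prime $e$ is odd, so $q$ may be a power of two.

The proof uses the following lemma, which says that a fixed linear relation among the values of $f_{\bc}$ can hold for very few groups.

\begin{lemma}\label{lem:functional}
Let $e$ be prime, and let $0\le j<j'\le r$. Let $\lambda\colon F^*\to F$ be a nonzero function whose support meets at most $b$ orbits and contains no whole orbit. Then there are at most $bes$ polynomials $\pi\in\cP$ such that
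\begin{equation}\label{eq:functional}
\sum_{u\in F^*}\lambda(u)f_{\bc}(u)=0
\end{equation}
for every local word $\bc$ supported on the two positions $(\pi,j)$ and $(\pi,j')$.
\end{lemma}

\begin{proof}
Put $\kappa(v)=\lambda(\zeta^{-j}v)-\lambda(\zeta^{-j'}v)$. If $\kappa$ were zero, then $\lambda$ would be invariant under $\zeta^{j'-j}$. This element generates $G$, since $e$ is prime and $0<j'-j<e$. So $\lambda$ would be constant on orbits, contrary to the hypothesis. Hence $\kappa\ne0$. Its support has at most $be$ points, so
\[
\phi(x)=\sum_{v\in F^*}\frac{\kappa(v)}{v-x}
\]
is a nonconstant rational function of degree at most $be$.

Suppose that $\pi$ has the stated property. Taking $c_{\pi,j}=c$ and $c_{\pi,j'}=-c$ in \eqref{eq:functional} gives
\[
\sum_{v\in F^*}\kappa(v)\frac{c(v)}{\pi(v)}=0\qquad\text{whenever }\deg c<m .
\]
By linearity this also holds for polynomials $c$ over an extension of $F$. Let $\alpha$ be a root of $\pi$, and take $c=\pi(x)/(x-\alpha)-x^m$, which has degree less than $m$. We get
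\[
\phi(\alpha)=\sum_{v\in F^*}\kappa(v)\frac{v^m}{\pi(v)}\in F .
\]
The function $\phi$ takes each of the $s$ values in $F$ at most $be$ times. So there are at most $bes$ possibilities for $\alpha$, and $\alpha$ determines $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All implied constants depend only on $r$. Let $\cP$ be given by Lemma~\ref{lem:many}, so that $|\cP|=\Theta(s^{m+1})$. Put $m_0=m-2(e-1)=2(e-1)r$, and note that $2\le m_0<m$.

Choose $2h$ distinct orbits, which is possible for large $s$, and assign two of them to each $i\in[h]$. Let $A_i$ consist of $e-1$ points from each of these two orbits. Let $\rho_1,\dots,\rho_h$ be a uniformly random sequence of distinct monic irreducible polynomials of degree $m_0$. The denominators of $f_{\bc}$ are coprime to every $\rho_i$, so we may define
\[
g_i(\bc)=\bigl(f_{\bc}|_{A_i},\ f_{\bc}\bmod\rho_i\bigr)\in F^{2(e-1)}\times F[x]/(\rho_i)\cong F^m .
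\]
We find a large subset of $\cP$ on which \eqref{eq:criterion} holds for all local words.

\medskip
{\it Step 1: heavy words never offend.}
If $g_i(\bc)=0$, then $N_{\bc}$ vanishes on two whole orbits and is divisible by $\rho_i$. It therefore has a divisor of degree $2e+m_0=m+2$. The divisors for different $i$ are coprime. So if $\bc$ has weight $w>0$ and at least $w-1$ of the $g_i(\bc)$ vanish, then
\[
(w-1)(m+2)\le w(m+1)-3,\qquad\text{that is,}\qquad w\le m-1 .
\]
Since $m$ is even, such a word has at most $m/2-1$ nonzero groups.

\medskip
{\it Step 2: counting the light offenders.}
A \emph{shape} consists of an integer $t\ge1$, sets $S_1,\dots,S_t\subseteq\{0,\dots,r\}$ and a set $I\subseteq[h]$. We require that $|S_a|\ge2$ for all $a$, that $w:=\sum_a|S_a|\le m-1$, and that $|I|=w-1$. There are $O(d^m)$ shapes, and each has $t\le m/2-1$.

Fix a shape. For a tuple $(\pi_1,\dots,\pi_t)$ of distinct elements of $\cP$, let $V$ be the space of local words supported on the positions $(\pi_a,j)$ with $j\in S_a$. Its dimension over $F$ is $(w-t)m$. Call the tuple \emph{bad} for this shape if some nonzero $\bc\in V$ has $g_i(\bc)=0$ for all $i\in I$. We claim that
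\begin{equation}\label{eq:bad}
\text{the expected number of bad tuples is }O(s^{m+t-1}).
\end{equation}

Let $A=\bigcup_{i\in I}A_i$ and $K=|A|$. Since $w\le(r+1)t$, we have
\begin{equation}\label{eq:K}
K=2(e-1)(w-1)\le mt .
\end{equation}
Let $V_0$ be the kernel of the map $V\to F^A$ that sends $\bc$ to $f_{\bc}|_A$. Let $L$ be the number of vectors $\lambda\in F^A$ orthogonal to the image of this map. Neither depends on the $\rho_i$. By linear algebra,
\[
|V_0|=s^{(w-t)m-K}\,L .
\]

We sum $L$ over all tuples by counting the tuples for each $\lambda$. The zero vector is counted at most $|\cP|^t$ times. A nonzero $\lambda$, extended by zero to $F^*$, satisfies the hypothesis of Lemma~\ref{lem:functional} with $b=2m$. Apply that lemma to two elements of each $S_a$. It leaves $O(s)$ choices for each $\pi_a$, and hence $O(s^t)$ tuples. Using \eqref{eq:K}, we obtain
\[
\sum_{(\pi_1,\dots,\pi_t)}L\le|\cP|^t+s^K\cdot O(s^t)=O(s^{(m+1)t}).
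\]
The space $V_0$ has at most $|V_0|/(s-1)$ one-dimensional subspaces. Summed over all tuples, the number of these subspaces is therefore
\begin{equation}\label{eq:lines}
O\bigl(s^{(m+1)t+(w-t)m-K-1}\bigr).
\end{equation}

A tuple is bad only if one of these subspaces is spanned by a word $\bc$ with $\rho_i\mid N_{\bc}$ for all $i\in I$. The polynomial $N_{\bc}$ is nonzero of degree less than $m^2$, so it has fewer than $m^2$ monic irreducible factors. There are $\Theta(s^{m_0})$ monic irreducible polynomials of degree $m_0$. So for a given $\bc$, this event has probability $O(s^{-m_0(w-1)})$. Multiply this by \eqref{eq:lines} and use $K+m_0(w-1)=m(w-1)$. The exponent of $s$ becomes
\[
(m+1)t+(w-t)m-m(w-1)-1=m+t-1,
\]
which proves \eqref{eq:bad}.

\medskip
{\it Step 3: deletion.}
Keep each $\pi\in\cP$ with probability $p=s^{2/m-1}$, independently of everything else. The expected number of polynomials kept is $\Omega(s^{m+2/m})$. For a given shape, \eqref{eq:bad} shows that the expected number of bad tuples kept in full is
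\[
O\bigl(p^ts^{m+t-1}\bigr)=O\bigl(s^{m-1+2t/m}\bigr)=O\bigl(s^{m-2/m}\bigr),
\]
where we used $t\le m/2-1$. There are $O(d^m)=O(s^{2/m})$ shapes, so the expected total is $O(s^m)$.

Hence for some outcome, the number of polynomials kept exceeds the number of bad tuples kept by $\Omega(s^{m+2/m})$. Fix this outcome and delete one polynomial from each bad tuple. What remains is a separated set of size
\[
\ell=\Omega(s^{m+2/m})=\Omega(q^{1+2/m^2})
\]
that contains no bad tuple of any shape.

Suppose a local word on this set violated \eqref{eq:criterion}. By Step 1 its weight $w$ would be at most $m-1$. Its support, together with $w-1$ of its vanishing parities, would then give a shape and a bad tuple. So \eqref{eq:criterion} holds for all local words, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{rmk}{\rm
Some dependence of the exponent on $r$ is to be expected. Take an integral code as in Lemma~\ref{lem:criterion} with $d\ge r+1$ and $\ell\ge1$, and consider the local words on which $g_1,\dots,g_{r-1}$ vanish. There are at least $q^{r\ell-r+1}$ of them, and by \eqref{eq:criterion} the nonzero ones have weight at least $r+1$. They form an optimal code of length $(r+1)\ell$ with \emph{all-symbol} locality $r$ and distance $r+1$. Suppose that the conjecture of Xing and Yuan extends to all-symbol codes that are linear over a subfield. Then no choice of global parities can give length beyond $q^{1+O(1/r)}$. Theorem~\ref{thm:explicit} suggests that $1+\Theta(1/r)$ is the true exponent for large $d$.
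}\end{rmk}

\end{document}
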